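\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\C}{\mathbb C}
\newcommand{\aaa}{\mathfrak a}
\title{Global sigma solutions, multipliers and the Painlev\'e property of polynomial Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We solve the canonical systems with Hamiltonian $\prod u_j^{\beta_j}+\prod v_j^{\beta_j}-Q(u_1v_1,\ldots,u_Nv_N)$ for all positive integer weights, all polynomials $Q$ and all initial data. Hesketh obtained local sigma solutions when the scalar curve is smooth, has odd degree and has distinct mode points. We remove these conditions. One residue formula gives the complete analytic continuation of the modes and their cycle multipliers, and confluent \^Onishi determinants give their products. Two further theorems decide when this solution simplifies. If the total weight $M=\sum\beta_j$ is at least five, then for every $Q$ the multipliers on a very general level obey only the relation imposed by the weights, and there is no additional rational first integral. The bound five is sharp. We also list all systems whose solutions are all meromorphic in the propagation variable. They have $M\in\{1,2,3,4,6\}$ and include six-wave interactions solved by Weierstrass functions.
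\end{abstract}

\section{Introduction}

A single resonant interaction among several waves is governed by a Hamiltonian with two mixing terms and a polynomial in the modal powers. The Manley--Rowe laws reduce it to one degree of freedom, as in the work of Kummer~\cite{kummer} and of Odzijewicz and Wawreniuk~\cite{shapes}. For the three- and four-wave models of nonlinear optics the reduced motion is elliptic, and the complex amplitudes are built from Weierstrass sigma functions and exponentials~\cite{fourwave,coupler,notes}.

Hesketh~\cite{H} carried this description to higher genus. His Theorem~4.2 expresses the modes through hyperelliptic sigma functions on a local chart, provided that the scalar polynomial is squarefree of odd degree at least five and the mode points are distinct. He also identifies the mixing terms with \^Onishi's determinants~\cite{onishi} when these can be formed without repeated rows. Odd degree is a strong restriction. Barring a cancellation, it fails for every interaction of even degree, including plain six-wave mixing. Even-degree and singular curves, confluent determinants, monodromy and algebraic complete integrability are left open in~\cite[Section~9]{H}. What is the solution in general, and when is it a single-valued function of propagation?

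Hesketh's later papers go in other directions. The paper~\cite{generating} allows non-polynomial coefficients, and its statements are local. The Baker--Akhiezer construction of~\cite{ba} concerns a different, cubic Hamiltonian with many coupled triads.

The tools for integrating on the scalar curve are classical~\cite{baker}. Their sigma forms on the one-point Abel image are due to \^Onishi~\cite{onishi}, to Gibbons, Matsutani and \^Onishi~\cite{primeform}, and to Enolski and collaborators~\cite{thirdkind}. The branching caused by inverting one hyperelliptic integral is studied in~\cite{af,fg}. Painlev\'e analyses are available for coupled triads~\cite{mcl} and for polynomial Hamiltonians with one degree of freedom~\cite{dk}. In genus one, Hesketh removes non-integer powers of sigma functions by gauge transformations~\cite{fourwave,coupler}.

\subsection{Our contribution}

We study the same Hamiltonians as~\cite{H}:
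\begin{equation}\label{eq:H}
H=U+V-Q(I_1,\ldots,I_N),\qquad U=\prod_{j=1}^Nu_j^{\beta_j},\quad V=\prod_{j=1}^Nv_j^{\beta_j},\quad I_j=u_jv_j .
\end{equation}
The $u_j,v_j$ are independent complex canonical pairs, the $\beta_j$ are positive integers with sum $M$, and $Q$ is any polynomial.

Theorem~\ref{thm:global} replaces the local theorem of~\cite{H} by a global one with no condition on the curve or the mode points. It includes explicit multipliers for all cycles. Proposition~\ref{prop:det} extends the determinant representation to all weights and all scalar curves of positive genus.

We then show that this solution can rarely be reduced. Theorem~\ref{thm:indep} proves that for $M\ge5$ no choice of $Q$ produces an identical extra relation among the multipliers or an extra rational first integral. Theorem~\ref{thm:painleve} classifies the systems with the Painlev\'e property, and no system outside its list is algebraically completely integrable. To our knowledge, these two theorems have no earlier counterpart for the class~\eqref{eq:H}. Two ideas in their proofs come from elsewhere. Relating forms with constant periods to reducible fibres is familiar from the relative cohomology of polynomials~\cite{gavrilov,bd}. Lowering the degree of a curve by the polynomial part of a square root is the device used by Mestre and Shioda to construct independent rational points~\cite{mestre,shioda}.

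Sections~\ref{sec:setup}--\ref{sec:modes} construct the global solution. Section~\ref{sec:indep} treats the multipliers and Section~\ref{sec:painleve} the meromorphic solutions. Section~\ref{sec:examples} gives examples, all verified by hand.

\section{Scalar reduction and mode differentials}\label{sec:setup}

We recall the reduction of~\cite[Section~2]{H}, keeping the energy as a parameter. We then locate the poles of the mode differentials on an arbitrary scalar curve.

\subsection{Conserved powers and the scalar curve}

Hamilton's equations are $u_j'=\partial H/\partial v_j$ and $v_j'=-\partial H/\partial u_j$, where a prime denotes $d/dz$. They give $I_j'=\beta_j(V-U)$. Put
\[
\rho=-\frac1M\sum_jI_j,\qquad x_j=\frac{I_j}{\beta_j},\qquad a_j=x_j+\rho,\qquad c=\prod_j\beta_j^{\beta_j}.
\]
The vector $a$ is conserved and lies in $\aaa=\{a\in\C^N:\beta\cdot a=0\}$. The pair $(a,\rho)$ is a linear coordinate system on the space of powers, so
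\[
Q=\sum_kt_k(a)\rho^k
\]
with polynomials $t_k$ on $\aaa$. We write $\partial_j=\partial/\partial I_j$ and $Q_j=\partial_jQ$. Then $\partial_j\rho=-1/M$ and $\sum_j\beta_j\partial_j=-\partial/\partial\rho$. For an integer vector $k$ we write $x^k=\prod_j(a_j-\rho)^{k_j}$ and $|k|=\sum_jk_j$.

A \emph{level} is a pair $(a,E)$, where $E$ is the value of $H$. On it define the polynomials in $\rho$
\[
q=E+Q,\qquad r=c\,x^\beta,\qquad F=q^2-4r .
\]
Then $U+V=q$ and $UV=r$, and Hamilton's equations give
\begin{equation}\label{eq:UV}
U'=Uq_\rho-r_\rho,\qquad V'=r_\rho-Vq_\rho .
\end{equation}
With $y=U-V$ we obtain
\begin{equation}\label{eq:scalar}
\rho'=y,\qquad y'=\tfrac12F_\rho,\qquad y^2=F(\rho).
\end{equation}
Every point of this curve with $ry\ne0$ lifts to initial data. Hence every level with $F\not\equiv0$ carries solutions with nonconstant $\rho$.

\subsection{The mode differentials}

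Suppose that $\rho$ is nonconstant. The singular points of $y^2=F$ are equilibria of~\eqref{eq:scalar}, so the trajectory avoids them and lies in one irreducible component. Let $X$ be the compact Riemann surface of that component. Let $S\subset X$ be the finite set of points over infinity or over singular points of $y^2=F$, and put $X^\circ=X\setminus S$. The differential $dz=d\rho/y=2\,dy/F_\rho$ is holomorphic and has no zeros on $X^\circ$.

The mode equation $u_j'/u_j=V/x_j-Q_j$ says that $d\log u_j=\Omega_j$, where
\begin{equation}\label{eq:Omega}
\Omega_j=\left(\frac{b_j-y}{2(a_j-\rho)}+B_j(\rho)\right)\frac{d\rho}{y},\qquad
b_j=q(a_j),\qquad B_j=\frac{q-b_j}{2(a_j-\rho)}-Q_j .
\end{equation}
The polynomial $B_j$ is linear in $Q$ and independent of $E$. Since $F(a_j)=b_j^2$, the points of the curve over $\rho=a_j$ are $P_j=(a_j,b_j)$ and $Z_j=(a_j,-b_j)$.

\begin{lemma}\label{lem:poles}
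The differential $\Omega_j$ is holomorphic on $X^\circ\setminus\{Z_j\}$. If $Z_j\in X^\circ$, it has there a simple pole with residue $1$.
\end{lemma}

\begin{proof}
Only the points over $a_j$ need attention. If $b_j\ne0$, then $\rho$ is a local coordinate at both. The numerator $b_j-y$ vanishes at $P_j$, and the polar part at $Z_j$ is $d\rho/(\rho-a_j)$. If $b_j=0$ and $Z_j\in X^\circ$, then $\rho-a_j$ has a double zero at $Z_j$. The polar part is $\frac12d\log(\rho-a_j)$, which again has residue $1$.
\end{proof}

\subsection{Stationary powers}

The remaining solutions are elementary.

\begin{lemma}\label{lem:stationary}
If $\rho$ is constant, every mode is an exponential polynomial in $z$.
\end{lemma}

\begin{proof}
All $I_i$ and $Q_i$ are constant, and so is $U=V$. If no $I_i$ vanishes, each $u_i'/u_i$ is constant. Otherwise $U=V=0$, so $v_j\equiv0$ and $u_k\equiv0$ for some $j,k$. Then $\partial V/\partial v_i\equiv0$ unless $i=j$ and $\beta_j=1$. Likewise $\partial U/\partial u_i\equiv0$ unless $i=k$ and $\beta_k=1$. Thus all modes other than $u_j,v_k$ are multiples of exponentials, and so are these two if $j=k$.

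Let $j\ne k$. If $\beta_j>1$ or $\beta_k>1$, at most one mode remains, and it solves a constant-coefficient linear equation with exponential forcing. If $\beta_j=\beta_k=1$, then
\[
u_j'=K_1e^{\lambda z}v_k-Q_ju_j,\qquad v_k'=-K_2e^{-\lambda z}u_j+Q_kv_k,\qquad \lambda=\sum_{i\ne j,k}\beta_iQ_i,
\]
with constants $K_1,K_2$. This system has constant coefficients in the unknowns $e^{-\lambda z}u_j$ and $v_k$.
\end{proof}

\section{Sigma representation of Abelian integrals}\label{sec:sigma}

We attach a sigma kernel to the surface $X$, whatever the degree and singularities of $F$. Every Abelian integral on $X$ is then a finite sum of residues of its logarithm.

\subsection{An odd-degree model and its kernel}

Write $F=F_1^2F_0$ with $F_0$ squarefree. Suppose first that $\deg F_0\ge3$, so that $X$ has genus $g=\lceil\frac12\deg F_0\rceil-1$. For odd $\deg F_0$ put $\xi=\rho$ and $Y=\epsilon y/F_1$. For even $\deg F_0$ choose a root $\rho_*$ of $F_0$ and put
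\[
\xi=\frac1{\rho-\rho_*},\qquad Y=\frac{\epsilon\,\xi^{g+1}y}{F_1}.
\]
A suitable constant $\epsilon$ gives a smooth model $Y^2=\sum_{m=0}^{2g+1}\lambda_m\xi^m$ with $\lambda_{2g+1}=4$. If $g=1$ we translate $\xi$ so that $\lambda_2=0$. Let $O$ be the point at infinity of this model and $\iota$ the involution $Y\mapsto-Y$.

We use the conventions of~\cite[Sections~3.3 and~4.2]{H}. For $1\le k\le g$, with $\lambda_{2g+2}=0$,
\[
\omega_k=\frac{\xi^{k-1}d\xi}{Y},\qquad
dr_k=\frac{d\xi}{4Y}\sum_{m=k}^{2g+1-k}(m+1-k)\lambda_{m+1+k}\xi^m .
\]
Put $w(P)=\int_O^P\omega$ and $h(P)=-\Reg\int_O^Pdr$, using the same path. Here $\Reg$ selects the primitive with no constant term in $\xi^{-1/2}$ at $O$. Let $\sigma$ be the Kleinian sigma function of these bases. Differentiating it once in each $w_k$ with $k$ even gives $\sigma_\sharp$, and once in each $w_k$ with $k\ge3$ odd gives $\sigma_\flat$. For $R\ne O$ define
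\begin{equation}\label{eq:Psi}
\Psi(P,R)=\frac{\sigma_\flat(w(P)-w(R))}{\sigma_\sharp(w(P))}\,e^{h(R)\cdot w(P)},\qquad
\mathcal A(P,R)=\frac{Y(P)+Y(R)}{2(\xi(P)-\xi(R))}\,\frac{d\xi(P)}{Y(P)} .
\end{equation}
We need two known facts.
\begin{itemize}
\item[(K1)] $d_P\log\Psi(P,R)=\mathcal A(P,R)$. In particular $\Psi(\cdot,R)$ has divisor $R-O$. For $g\ge2$ this is~\cite[Lemma~4.1]{H}, which rests on~\cite{primeform}. For $g=1$ it is the addition theorem for the Weierstrass zeta function.
\item[(K2)] When $P$ traverses a closed path $\gamma$, the sigma quotient in~\eqref{eq:Psi} is multiplied by $\exp(w(R)\cdot\oint_\gamma dr)$. This follows because $\sigma_\sharp$ and $\sigma_\flat$ obey the translation law of $\sigma$ on the one- and two-point Abel images~\cite[Section~6]{onishi}.
\end{itemize}

If $\deg F_0\le2$, then $X$ is rational. Let $\xi$ be a rational parameter with pole $O$, and put $\Psi=\xi(P)-\xi(R)$ and $\mathcal A=d_P\log\Psi$. The vectors $w,h,\omega,dr$ are then empty.

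\subsection{Integration by residues}

For a path $\gamma$ from $P_0$ to $P$ avoiding $O$, put
\begin{equation}\label{eq:Lambda}
\Lambda_\gamma(R)=\int_\gamma\mathcal A(\cdot,R)=\log\frac{\Psi(P,R)}{\Psi(P_0,R)},
\end{equation}
with the logarithm continued along $\gamma$. The integral shows that $\Lambda_\gamma$ is single valued and meromorphic on $X\setminus\gamma$, with at most a pole at $O$. The next lemma is a form of the classical Cauchy formula on a curve.

\begin{lemma}\label{lem:res}
Let $\Omega$ be a meromorphic differential on $X$. Let $\Sigma$ be a finite set that contains $O$ and the poles of $\Omega$ and is disjoint from $\gamma$. Then
\[
\int_\gamma\Omega=\sum_{R\in\Sigma}\Res_R(\Lambda_\gamma\Omega).
\]
\end{lemma}

\begin{proof}
Fix a general point $P'$. As a function of $R$, the kernel $\mathcal A(P',R)$ has poles only at $P'$ and $O$, and the residue of $\mathcal A(P',R)\Omega(R)$ at $R=P'$ is $-\Omega(P')$. The residue theorem gives
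\[
\Omega(P')=\sum_{R\in\Sigma}\Res_R\bigl(\mathcal A(P',\cdot)\,\Omega\bigr).
\]
By continuity this holds for all $P'\in\gamma$. Write the residues as integrals over small circles and integrate in $P'$ along $\gamma$.
\end{proof}

Each residue uses finitely many Laurent coefficients of $\Lambda_\gamma$. It is therefore a finite expression in $w(P)$ and in derivatives of $\sigma$ at $w(P)-w(R)$ and $w(P)$. At a simple pole $R\ne O$ it is just $\Lambda_\gamma(R)\Res_R\Omega$.

\section{Global mode solutions}\label{sec:modes}

We apply the residue formula to $dz$ and to the mode differentials. We then represent the complete products by determinants in which rows may be derivatives.

\subsection{The solution theorem}

Write
\[
\mathcal I_\gamma[\Omega]=\sum_{R\in S\cup\{O\}}\Res_R(\Lambda_\gamma\Omega).
\]

\begin{theorem}[Global mode solutions]\label{thm:global}
Let $\beta$ and $Q$ be arbitrary, and consider any solution with nonconstant $\rho$. Choose $z_0$ so that $P_0=(\rho(z_0),\rho'(z_0))$ differs from $O,Z_1,\ldots,Z_N$. For a path $\gamma$ in $X^\circ$ from $P_0$ to $P$ that avoids these points, put
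\begin{equation}\label{eq:solution}
\begin{gathered}
z=z_0+\mathcal I_\gamma[d\rho/y],\\
u_j=u_j(z_0)\,\frac{\Psi(P,Z_j)}{\Psi(P_0,Z_j)}\,\exp\mathcal I_\gamma[\Omega_j],\qquad
v_j=\frac{\beta_j(a_j-\rho(P))}{u_j}.
\end{gathered}
\end{equation}
The quotient of kernels is omitted unless $Z_j\in X^\circ\setminus\{O\}$.
\begin{enumerate}
\item[(i)] These functions extend holomorphically to the universal cover of $X^\circ$, on which $z$ is locally biholomorphic. They parametrize the solution and all its holomorphic continuations. The zeros of $u_j$ are simple and are the points over $Z_j$.
\item[(ii)] A closed path $\gamma$ acts by $z\mapsto z+\oint_\gamma dz$, $u_j\mapsto\chi_j(\gamma)u_j$ and $v_j\mapsto v_j/\chi_j(\gamma)$, where $\prod_j\chi_j^{\beta_j}=1$. Explicitly,
\begin{equation}\label{eq:mult}
\begin{gathered}
\chi_j(\gamma)=\exp\bigl(\Lambda_\gamma(Z_j)+\mathcal I_\gamma[\Omega_j]\bigr),\\
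\Lambda_\gamma(R)=h(R)\cdot\oint_\gamma\omega+w(R)\cdot\oint_\gamma dr+2\pi i\,n_\gamma(R).
\end{gathered}
\end{equation}
The term $\Lambda_\gamma(Z_j)$ is omitted in the same cases as before. The integer $n_\gamma$ is locally constant off $\gamma$ and records the branch in~\eqref{eq:Lambda}.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:poles} and~\ref{lem:res}, formula~\eqref{eq:solution} states that $z=z_0+\int_\gamma d\rho/y$ and $u_j=u_j(z_0)\exp\int_\gamma\Omega_j$. The only possible pole of $\Omega_j$ in $X^\circ$ is simple with residue $1$. Hence $u_j$ is holomorphic on the universal cover and has the stated zeros. Since $a_j-\rho$ vanishes at $Z_j$, the function $v_j$ is holomorphic too. The map $z$ is locally biholomorphic because $d\rho/y$ has no zeros on $X^\circ$.

Near $P_0$ these functions agree with the given solution, by~\eqref{eq:scalar} and~\eqref{eq:Omega}. Hamilton's equations therefore hold on the whole cover, by the identity theorem. Conversely, suppose the solution is continued holomorphically along a path in the $z$-plane. The point $(\rho,\rho')$ stays finite and cannot reach an equilibrium of~\eqref{eq:scalar}. It traces a path in $X^\circ$, and the lift of that path to the cover reproduces the continuation. This proves (i).

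For closed $\gamma$, the multiplier is $\exp\oint_\gamma\Omega_j$, which Lemma~\ref{lem:res} evaluates as in~\eqref{eq:mult}. The expression for $\Lambda_\gamma$ follows from (K2) and the exponential in~\eqref{eq:Psi}. Finally, $U=(q+y)/2$ is single valued on $X$, so $\prod_j\chi_j^{\beta_j}=1$.
\end{proof}

Together with Lemma~\ref{lem:stationary}, this describes every solution of~\eqref{eq:H}. Under the hypotheses of~\cite[Theorem~4.2]{H} we have $S=\{O\}$. The kernel quotient is then the normalized point factor of that theorem, and the single residue at $O$ is its correction $\int B_j\,dz$.

\subsection{Confluent determinants for the complete products}

Let $g\ge1$. The function $V=(q-y)/2$ can be written as
\[
V=\Theta(\xi)W,\qquad W=W_0(\xi)+W_1(\xi)Y,
\]
with $\Theta$ rational and $W_0,W_1$ coprime polynomials, $W_1\ne0$. List the zeros $R_1,\ldots,R_\nu$ of $W$ with multiplicity, in any order. Here $\nu\ge2g+1$ is the order of the pole of $W$ at $O$.

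Put $n=\nu-g+1$. As columns take the $n$ monomials $\xi^i,\xi^iY$ whose pole order at $O$ is at most $\nu$, as in~\cite{onishi}. A point occurring $m$ times among $R_1,\ldots,R_{n-1}$ supplies $m$ rows, namely the derivatives of orders $0,\ldots,m-1$ in a local coordinate. The last row is evaluated at $P$. Call the determinant $\mathsf D(P)$. Such interpolation determinants also appear in~\cite{bk}.

\begin{proposition}[Confluent product formula]\label{prop:det}
Choose the lifts $w(R_i)$, separately for each $i$, so that their sum is zero. Then there are nonzero constants $K_1,K_2$ such that
\[
V(P)=K_1\Theta\,\mathsf D(P)=K_2\Theta\prod_{i=1}^\nu\frac{\sigma_\flat(w(P)-w(R_i))}{\sigma_\sharp(w(P))},\qquad U(P)=V(\iota P).
\]
\end{proposition}

\begin{proof}
The zero divisor of $W$ contains no pair $R+\iota R$, since otherwise $\xi-\xi(R)$ would divide both $W_0$ and $W_1$. Hence the degree-$g$ divisor $\mathcal B=R_n+\cdots+R_\nu$ is nonspecial, that is, $L(\mathcal B)=\C$~\cite[Chapter~IIIa]{mumford}. The kernel of the fixed rows is
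\[
L(\nu O-R_1-\cdots-R_{n-1})=W\cdot L(\mathcal B)=\C W .
\]
So these rows have rank $n-1$, and $\mathsf D$ is a nonzero element of their kernel.

Abel's theorem permits the stated choice of lifts. By (K2) the sigma product is then single valued, and by (K1) it has the divisor of $W$. The last identity holds because $\iota$ reverses $y$.
\end{proof}

If $F$ is squarefree of odd degree, then $\Theta$ is constant and the zero divisor is $\sum_j\beta_jP_j$. For the example $\beta=(5,5)$ in~\cite[Section~7.3]{H}, the divisor $4P_1+4P_2$ gives the nine-row determinant that was unavailable there.

\section{Independence of the multipliers}\label{sec:indep}

The multipliers always satisfy $\prod_j\chi_j^{\beta_j}=1$. A further relation would make another monomial in the modes single valued on the curve. We show that, from total weight five on, no polynomial $Q$ can arrange this on general levels.

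\begin{theorem}[Independent multipliers]\label{thm:indep}
Let $M\ge5$ and let $Q$ be arbitrary. There is a nonempty Zariski open set $\aaa^\circ\subset\aaa$ such that, for each $a\in\aaa^\circ$ and all but countably many $E$, the polynomial $F$ is squarefree and the following hold.
\begin{enumerate}
\item[(i)] If $n\in\mathbb Z^N$ and $\prod_j\chi_j(\gamma)^{n_j}=1$ for every closed path $\gamma$ in $X^\circ$, then $n\in\mathbb Q\beta$.
\item[(ii)] For every solution with nonconstant $\rho$, the modes $u_1,\ldots,u_{N-1}$ are algebraically independent over $\C(z,\rho,\rho')$.
\end{enumerate}
Moreover, every rational first integral of~\eqref{eq:H} is algebraic over $\C(H,a_1,\ldots,a_N)$.
\end{theorem}

Part (i) says that the Zariski closure of the multiplier group contains the identity component of the Manley--Rowe torus. The proof occupies the rest of this section.

\subsection{Step 1: determine the reducible energy levels}

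For fixed $a$, call $e\in\C$ a \emph{splitting value} if there are polynomials $r_1,r_2$ in $\rho$ with
\[
Q+e=r_1+r_2,\qquad r=r_1r_2 .
\]
Equivalently, $\Phi_e=U^2-(Q+e)U+r$ is reducible in $\C[\rho,U]$. The pair $\{r_1,r_2\}$ is determined by $e$. When the $a_j$ are distinct, we can write
\[
r_1=\alpha_1x^k,\qquad r_2=\alpha_2x^l,\qquad k+l=\beta,\qquad\alpha_1\alpha_2=c,
\]
with nonnegative integer vectors $k,l$ ordered so that $|k|\ge|l|$. We impose the condition
\begin{equation}\label{eq:generic}
m\cdot a\ne0\quad\text{for all nonzero }m\in\mathbb Z^N\text{ with }\textstyle\sum_jm_j=0\text{ and }-\beta_j\le m_j\le\beta_j .
\end{equation}
It removes finitely many proper hyperplanes from $\aaa$ and makes the $a_j$ distinct.

\begin{lemma}\label{lem:split}
Let $M\ge5$. There is a nonempty Zariski open set $\aaa^\circ$, on which~\eqref{eq:generic} holds, such that each $a\in\aaa^\circ$ has at most one splitting value. If it has one and $k\notin\mathbb Q\beta$, then
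\begin{equation}\label{eq:splitQ}
Q=\alpha_1x^k+\alpha_2x^l-e(a)
\end{equation}
identically in the powers, with constants $\alpha_1,\alpha_2$ and a polynomial $e$.
\end{lemma}

\begin{proof}
Suppose that $e\ne\tilde e$ are splitting values and that~\eqref{eq:generic} holds. Unique factorization gives polynomials $A_i$ with $r_1=A_1A_2$, $r_2=A_3A_4$, $\tilde r_1=A_1A_3$ and $\tilde r_2=A_2A_4$. Then
\[
e-\tilde e=(A_1-A_4)(A_2-A_3),
\]
so both factors are nonzero constants. Thus $M=2\deg A_1+2\deg A_2$, and we may assume $\deg A_1\ge2$. The polynomials $A_1$ and $A_4$ are then coprime, have equal degree and have equal sums of roots. This contradicts~\eqref{eq:generic}.

For each of the finitely many $k\notin\mathbb Q\beta$, let $\aaa_k$ be the set of $a$ admitting a splitting with exponent $k$. Define $\aaa^\circ$ by~\eqref{eq:generic} and by removing the closures of those $\aaa_k$ that are not Zariski dense. Suppose that $\aaa_k$ is dense, and put $d=|k|$. Note that $d\ge3$ and $l\ne0$.

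If $d>|l|$, then $\alpha_1=(-1)^dt_d(a)$ on $\aaa_k$. The coefficient of $\rho^{|l|}$ in $Q-\alpha_1x^k$ gives $\alpha_2$, also as a polynomial in $a$.

If $d=|l|$, we use $l\cdot a=-k\cdot a$. The two leading coefficients give
\[
\alpha_1+\alpha_2=(-1)^dt_d,\qquad(\alpha_1-\alpha_2)\,k\cdot a=(-1)^{d-1}t_{d-1}.
\]
Since $k\cdot a\not\equiv0$ on $\aaa$, the $\alpha_i$ are rational functions of $a$. They are roots of the monic polynomial $\alpha^2-(-1)^dt_d\alpha+c$, so they are polynomials.

In both cases two polynomials have product $c$, so they are constant. Then $Q-\alpha_1x^k-\alpha_2x^l$ is independent of $\rho$ for a dense set of $a$, and hence for all $a$.
\end{proof}

\subsection{Step 2: express a relation through logarithmic differentials}

Fix $a\in\aaa^\circ$. On the surface $\mathcal Y=\{(\rho,U)\in\C^2:Ur\ne0\}$ consider the function $E=U+r/U-Q$. Its fibre $X_E^*$ is the affine scalar curve with the points $P_j,Z_j$ removed.

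Outside a finite set $\Delta$ of energies this map is a locally trivial fibration with smooth fibres~\cite[Corollary~5.1]{verdier}. Enlarge $\Delta$ so that all $b_j\ne0$ and $F$ is nonconstant for $E\notin\Delta$. For such $E$ the polynomial $F$ is squarefree and $X_E^*$ is connected. Any splitting value lies in $\Delta$. Let $\mathcal Y'$ be the part of $\mathcal Y$ over $\C\setminus\Delta$.

There are countably many $n\in\mathbb Z^N$. To prove (i) it is therefore enough to show that $n\in\mathbb Q\beta$ whenever the relation in (i) holds for uncountably many $E$. For these $E$, all periods of $n\cdot\Omega=\sum_jn_j\Omega_j$ on $X^*_E$ lie in $2\pi i\mathbb Z$. The periods are locally holomorphic in $E$, and on some compact disc they take one fixed set of values uncountably often. They are thus constant there and, by continuation, locally constant on $\C\setminus\Delta$.

So the class of $n\cdot\Omega$ is a global flat section of the bundle with fibres $H^1(X_E^*,\C)$. The base has the homotopy type of a graph. By the Leray sequence, this section is the restriction of a class in $H^1(\mathcal Y',\C)$.

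Now $\mathcal Y'$ is the complement in $\C^2$ of the curve $U\prod_j(\rho-a_j)\prod_{e\in\Delta}\Phi_e=0$. The first cohomology of such a complement is spanned by the logarithmic differentials of the irreducible factors~\cite[Chapter~4, \S1]{dimca}. Since $\Phi_e=(E-e)U$, we have $d\log\Phi_e=d\log U$ on a fibre. By Lemma~\ref{lem:split}, at most one $\Phi_e$ is reducible. On a fixed fibre we therefore have
\begin{equation}\label{eq:logrel}
n\cdot\Omega=\lambda\,d\log U+\sum_j\mu_j\,d\log(\rho-a_j)+\nu\,d\log(U-r_1)+dG,
\end{equation}
with constants $\lambda,\mu_j,\nu$ and a meromorphic function $G$ on $X$. The term with $\nu$ is absent if there is no splitting value.

We compare residues. At $P_j$ we have $(U,V)=(b_j,0)$, and at $Z_j$ we have $(U,V)=(0,b_j)$. So $U$ has order $0$ at $P_j$ and order $\beta_j$ at $Z_j$. For a splitting value $e$,
\[
(U-r_1)(V-r_1)=(e-E)\,r_1 .
\]
The number $b_j-r_1(a_j)$ equals $b_j$ if $k_j>0$ and equals $E-e$ if $k_j=0$, so it is nonzero. Hence $U-r_1$ has order $0$ at $P_j$ and order $k_j$ at $Z_j$. By Lemma~\ref{lem:poles}, the residues of~\eqref{eq:logrel} at $P_j$ give $\mu_j=0$, and those at $Z_j$ give
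\begin{equation}\label{eq:n}
n=\lambda\beta+\nu k .
\end{equation}
This proves (i) unless there is a splitting with $k\notin\mathbb Q\beta$.

\subsection{Step 3: exclude the remaining relation}

In the remaining case $Q$ has the form~\eqref{eq:splitQ}, with $d=|k|\ge3$. From~\eqref{eq:UV} and $UV=r_1r_2$ we get
\[
(U-r_1)'=(U-r_1)(r_2)_\rho+(V-r_2)(r_1)_\rho,\qquad V-r_2=-\frac{V(U-r_1)}{r_1}.
\]
Therefore $(\log(U-r_1))'=\sum_j(k_jV-l_jr_2)/x_j$. Subtracting $\sum_jk_j(V/x_j-Q_j)$ and using~\eqref{eq:splitQ} gives
\[
d\log(U-r_1)-k\cdot\Omega=\kappa(\rho)\frac{d\rho}{y},\qquad
\kappa=\sum_j\frac{k_j^2r_1-l_j^2r_2}{\beta_jx_j}-\sum_jk_j\partial_je .
\]
Here $\kappa$ is a polynomial of degree at most $d-1$, and the last sum is independent of $\rho$. Since $d\log U=\beta\cdot\Omega$, equations~\eqref{eq:logrel} and~\eqref{eq:n} give $\nu\kappa\,d\rho/y=-dG$.

Thus $G$ is regular on the affine curve, so $G=G_0(\rho)+G_1(\rho)y$ with polynomials $G_0,G_1$. It follows that
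\[
-\nu\kappa=(G_1)_\rho F+\tfrac12G_1F_\rho .
\]
The right side is zero or has degree at least $\deg F-1$. We have
\[
F=(r_1-r_2)^2+2(E-e)(r_1+r_2)+(E-e)^2 .
\]
The degree of $r_1-r_2$ is $d$ unless $|k|=|l|$ and $\alpha_1=\alpha_2$. In that case it is $d-1$, because $(k-l)\cdot a\ne0$ by~\eqref{eq:generic}. As $2d-2>d$, we obtain $\deg F-1\ge2d-3>d-1$. Hence $\nu\kappa=0$.

It remains to see that $\kappa\ne0$. Put $\theta=\sum_jk_j^2/\beta_j$. If $|k|>|l|$, the coefficient of $(-\rho)^{d-1}$ in $\kappa$ is $\alpha_1\theta\ne0$. Suppose $|k|=|l|$. The identity $k_j^2-l_j^2=\beta_j(k_j-l_j)$ gives $\sum_jl_j^2/\beta_j=\theta$, so that coefficient is $(\alpha_1-\alpha_2)\theta$. If it vanishes, the coefficient of $(-\rho)^{d-2}$ is
\[
\alpha_1\sum_j\frac{k_j^2(k\cdot a-a_j)-l_j^2(l\cdot a-a_j)}{\beta_j}=\alpha_1(\theta-1)\,(k-l)\cdot a .
\]
The Cauchy--Schwarz inequality gives $\theta\ge d^2/M=d/2>1$, so this is nonzero. Thus $\nu=0$, and (i) is proved.

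\subsection{Step 4: deduce algebraic independence}

Suppose that $\sum_nf_nu^n=0$, where $f_n\in\C(X)[z]$ and the monomials $u^n$ involve only $u_1,\ldots,u_{N-1}$. This relation persists on the universal cover. The deck transformations act on these terms by commuting operators. On $\C(X)[z]\,u^n$ they act as the character $\prod_j\chi_j^{n_j}$ times locally unipotent operators. By (i) these characters are distinct, because two different exponents with $n_N=0$ cannot differ by a multiple of $\beta$. Generalized eigenspaces for distinct characters are independent, so every $f_n$ vanishes. This proves (ii).

Finally, let $J$ be a rational first integral that is transcendental over $\C(H,a)$. On a nonempty Zariski open subset of $\C^{2N}$, the map $(J,H,a)$ is regular of rank $N+1$ and $U\ne V$. The image of this subset contains a Zariski open set of levels, so it contains a level where (ii) holds. A trajectory through a point of the subset on that level lies in an algebraic variety of dimension $N-1$. But $\rho,u_1,\ldots,u_{N-1}$ are algebraically independent along it. This contradiction completes the proof of Theorem~\ref{thm:indep}.\qed

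\section{Meromorphic solutions}\label{sec:painleve}

We say that~\eqref{eq:H} has the \emph{Painlev\'e property} if every local solution extends meromorphically to the whole $z$-plane. We first give a criterion for one solution and then solve it for $Q$.

\subsection{A criterion on each level}

\begin{lemma}\label{lem:crit}
A solution with nonconstant $\rho$ is meromorphic on $\C$ if and only if one of the following holds on its level.
\begin{enumerate}
\item[(a)] $\deg F\le2$.
\item[(b)] $\deg F=3$ and every $B_j$ is constant.
\item[(c)] $F=\phi^2\rho^4+\cdots$ with $\phi\ne0$, and $B_j=\frac12p_j\phi\rho+\text{constant}$ with odd integers $p_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=\deg F$. By Theorem~\ref{thm:global}, the solution can be continued towards each point of $X$ over $\rho=\infty$. If $D\ge3$, then $z$ has a finite limit $z_*$ there, and $|\rho|$ grows like $|z-z_*|^{-2/(D-2)}$. For $D\ge5$ this excludes meromorphy.

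For $D\le4$, the solution $\rho$ of~\eqref{eq:scalar} is an elliptic function or a degeneration of one, and it is entire if $D\le2$. So $u_j'/u_j$ is meromorphic on $\C$. By Lemma~\ref{lem:poles}, the modes are meromorphic exactly when each $\Omega_j$ has at most a simple pole with integer residue at the poles of $\rho$. For $D=3,4$ the function $z-z_*$ is a local coordinate on $X$ at these points, and
\[
\Omega_j=\frac{d\rho}{2(\rho-a_j)}+B_j\,dz+\text{holomorphic}.
\]
If $D=3$, then $\rho$ has a double pole. The first term has residue $-1$, and the condition is (b). If $D=4$, then $\rho$ has a simple pole, so we need $\deg B_j\le1$. Write the leading term as $\frac12p_j\phi\rho$ with $p_j\in\C$. Where $y\sim\pm\phi\rho^2$, the residue is
\begin{equation}\label{eq:resinf}
-\tfrac12(1\pm p_j).
\end{equation}
For either sign this is an integer exactly when $p_j$ is odd.
\end{proof}

\subsection{The classification}

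For $M=2m$, let $c^{1/2}$ be either square root of $c$. Let $s(a,\rho)$ be the polynomial part at $\rho=\infty$ of
\[
2\sqrt r=2c^{1/2}\rho^m\prod_j(1-a_j/\rho)^{\beta_j/2}.
\]
Then $s=2c^{1/2}\rho^m+O(\rho^{m-2})$ and $\deg(s^2-4r)\le m-1$. This is a multiple of the universally special polynomial of~\cite[Theorem~4.3]{H}, so $Q=s$ gives $B_j=0$. To check this directly, note that $B_j$ is the polynomial part of $s/(2x_j)-\partial_js$, and that
\[
2s\left(\frac{s}{2x_j}-\partial_js\right)=\left(\frac1{x_j}-\partial_j\right)(s^2-4r)=O(\rho^{m-1}).
\]

For a vector $p$ of odd integers, put $L_p=\sum_jp_j\beta_ja_j$. Then $\partial_jL_p=p_j-\beta\cdot p/M$.

\begin{theorem}[Systems with the Painlev\'e property]\label{thm:painleve}
The system~\eqref{eq:H} has the Painlev\'e property if and only if it belongs to one of the following families. Here $t_0,t_1$ are arbitrary polynomials in $a$, the numbers $\delta,\tau$ are constants, and $p$ is a vector of odd integers.
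\begin{enumerate}
\item[(I)] $M\le2$ and $Q=t_1\rho+t_0$.
\item[(II)] $M=3$ and $Q=\delta\rho+t_0$; or $M=4$ and $Q=s+\delta\rho+t_0$; or $M=6$ and $Q=s+t_0$.
\item[(III)] $M\le4$, $\beta\cdot p=4-M$ and
\[
Q=\tau\rho^2+\bigl(\delta-\tfrac12\phi L_p\bigr)\rho+t_0,\qquad\phi\ne0,
\]
where $\phi=\tau$ if $M\le3$, and $\phi^2=\tau^2-4c$ if $M=4$.
\item[(IV)] $M=6$, $\beta\cdot p=0$ and
\[
Q=s+\tfrac14c^{1/2}(L_p+\delta)^2\rho+t_0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By~\eqref{eq:Omega}, a term $t(a)\rho^k$ of $Q$ contributes to $B_j$ the polynomial
\begin{equation}\label{eq:Bterm}
-(\partial_jt)\rho^k+\Bigl(\frac kM-\frac12\Bigr)t\rho^{k-1}+\text{lower powers}.
\end{equation}

\emph{Necessity.} Let $D$ be the degree of $F$ on a general level. Lemma~\ref{lem:crit} gives $D\le4$. In case (c) the integers $p_j$ depend continuously on the level, so they are locally constant. The conditions below are therefore identities on an open set of levels.

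Suppose first that $M\le4$. Then $\deg q\le2$, and~\eqref{eq:Bterm} gives
\[
B_j=-(\partial_jt_2)\rho^2+\Bigl[\Bigl(\frac2M-\frac12\Bigr)t_2-\partial_jt_1\Bigr]\rho+\text{constant}.
\]
If $D\le3$, then either $M\le3$ and $t_2=0$, or $M=4$ and $t_2=2c^{1/2}$. For $M\le2$ this is family (I). In the other cases the coefficient of $\rho$ in $B_j$ is $-\partial_jt_1$, so $D=3$ forces $t_1$ to be constant. The possibility $D\le2$ does not occur for $M=3$. For $M=4$ it means $t_1=0$, since $r$ has no cubic term. We obtain the first two members of (II).

If $D=4$, condition (c) gives $\partial_jt_2=0$ for all $j$, so $t_2=\tau$ is constant. The leading coefficient of $F$ is then $\phi^2$, with $\phi$ as in (III), and
\[
\partial_jt_1=\Bigl(\frac2M-\frac12\Bigr)\tau-\frac12p_j\phi .
\]
The identity $\sum_j\beta_j\partial_jt_1=0$ gives $\phi\,\beta\cdot p=(4-M)\tau$, that is, $\beta\cdot p=4-M$. The displayed equations now say that $t_1+\frac12\phi L_p$ is constant. This is family (III).

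Suppose next that $M\ge5$. The leading terms of $q^2$ and $4r$ must cancel. So $M=2m$, and $q=s+\tilde q$ for one choice of $c^{1/2}$, where $\tilde q$ has degree $k<m$ in $\rho$. We have $k\ge0$ because $\tilde q$ contains $E$. From
\[
F=(s^2-4r)+\tilde q\,(2s+\tilde q)
\]
we get $D=m+k$. Hence $(m,k)$ is $(3,0)$, $(4,0)$ or $(3,1)$. The first pair is the last member of (II). For $(4,0)$ we have $D=4$ and constant $B_j$, which violates (c).

For $(3,1)$ write $Q=s+t\rho+t_0$. Then $\phi^2=4c^{1/2}t$, and condition (c) reads $-\partial_jt=\frac12p_j\phi$. For a local branch of $\phi$ this gives $\partial_j\phi=-c^{1/2}p_j$. Since $\phi$ depends only on $a$, we conclude that $\beta\cdot p=0$ and $\phi=-c^{1/2}(L_p+\delta)$. This is family (IV).

\emph{Sufficiency.} Solutions with constant $\rho$ are entire by Lemma~\ref{lem:stationary}. For the others we check Lemma~\ref{lem:crit} on every level, using the formulas above. Family (I) satisfies (a). In family (II), $\deg F\le3$ and all $B_j$ are constant, so (a) or (b) holds. Family (III) satisfies (c), because $\phi$ is a nonzero constant. Family (IV) satisfies (c) where $L_p+\delta\ne0$. Where $L_p+\delta=0$, both $t$ and all $\partial_jt$ vanish, so (a) or (b) holds.
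\end{proof}

The proof also shows that the scalar motion is elliptic for $M=8$ and $Q=s+t_0$. In that case both residues~\eqref{eq:resinf} equal $-\frac12$ on a general level. The modes have square-root branch points, while all products of two modes are meromorphic.

\section{Worked examples}\label{sec:examples}

The first example has an even-degree curve of genus two. The second is a six-wave system with the Painlev\'e property. The third shows that Theorem~\ref{thm:indep} fails at total weight four. All weights in this section equal one.

\subsection{Plain six-wave mixing}

Take $N=6$ and $Q=0$. Then $F=E^2-4\prod_j(a_j-\rho)$, $b_j=E$ and $B_j=0$. Let $E\ne0$ and let $F$ be squarefree. Choose a root $\rho_*$ of $F$, so that $Y=\epsilon\xi^3y$ with $\epsilon^2=4/F_\rho(\rho_*)$. Put $\xi_j=1/(a_j-\rho_*)$. Substitution gives $dz=-\epsilon\omega_2$ and
\[
\Omega_j-\mathcal A(\cdot,Z_j)=-\frac{d\xi}{2\xi}-\frac{\epsilon E\xi_j}{2}\,(\omega_2+\xi_j\omega_1).
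\]
With $w=w(P)$ and constants $K_j$, formula~\eqref{eq:solution} becomes $z=-\epsilon w_2+\text{constant}$ and
\[
u_j=K_j\sqrt{\rho-\rho_*}\;\frac{\sigma(w-w(Z_j))}{\sigma_2(w)}\,
\exp\Bigl[h(Z_j)\cdot w-\tfrac12\epsilon E\xi_j(w_2+\xi_jw_1)\Bigr].
\]
The zero of the square root cancels the pole of the sigma quotient at $O$. By Theorem~\ref{thm:indep}, five of these six functions are algebraically independent over $\C(z,\rho,\rho')$ on a very general level.

\subsection{A six-wave system with meromorphic solutions}

Take
\[
H=(u_1u_2u_3+v_4v_5v_6)(u_4u_5u_6+v_1v_2v_3),\qquad Q=-I_1I_2I_3-I_4I_5I_6 .
\]
Here $Q=r_1+r_2$, with $r_1=\prod_{j\le3}(\rho-a_j)$ and $r_2=\prod_{j\ge4}(\rho-a_j)$. For $p=(1,1,1,-1,-1,-1)$ we find
\[
F=(r_1-r_2)^2+2E(r_1+r_2)+E^2=L_p^2\rho^4+\cdots,\qquad B_j=-\tfrac12p_jL_p\rho+\text{constant}.
\]
This system belongs to family (IV), with $\phi=-L_p$.

On a level where $F$ is a squarefree quartic, let $\sigma$ be the Weierstrass function of the period lattice of $dz$. Let $z_\pm$ be poles of $\rho$ at which $y\sim\pm\phi\rho^2$, and let $\mu_j$ be a value of $z$ over $Z_j$. The residues~\eqref{eq:resinf} and Liouville's theorem give
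\[
u_j=K_je^{c_jz}\frac{\sigma(z-\mu_j)}{\sigma(z-z_+)}\quad(j\le3),\qquad
u_j=K_je^{c_jz}\frac{\sigma(z-\mu_j)}{\sigma(z-z_-)}\quad(j\ge4),
\]
with constants $K_j,c_j$. At $E=0$ the curve is reducible, and Theorem~\ref{thm:global} gives elementary solutions.

\subsection{A superintegrable four-wave system}

Take $N=4$ and put
\[
G_1=u_1u_2-v_3v_4,\qquad G_2=u_3u_4-v_1v_2,\qquad L=I_1+I_2-I_3-I_4 .
\]
These span the familiar realization of $\mathfrak{sl}_2$, with $\{G_1,G_2\}=-L$ and $\{G_1,L\}=2G_1$. Its Casimir function
\[
H=G_1G_2+\tfrac14L^2=U+V-I_1I_2-I_3I_4+\tfrac14L^2
\]
has the form~\eqref{eq:H} and commutes with $G_1$. The integral $G_1$ is not algebraic over $\C(H,a)$, since it does not commute with $L$. Also $G_1=u_1u_2(1-I_3I_4/U)$, so $u_1u_2$ is single valued on a general scalar curve and $\chi_1\chi_2=1$. The hypothesis $M\ge5$ therefore cannot be lowered.

\section{Discussion}

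We close with the limits of the construction and its consequences for integrability.

\subsection{Scope of the construction}

Theorem~\ref{thm:global} and Lemma~\ref{lem:stationary} cover all weights, polynomials and initial data. As in~\cite{H}, the solution is parametrized by a point of the curve, and evaluation at a prescribed $z$ requires inverting one Abelian integral. Lemma~\ref{lem:crit} shows that no meromorphic function of $z$ can replace this parametrization when $\deg F\ge5$. Theorem~\ref{thm:indep} concerns very general levels, and we do not describe the exceptional ones.

\subsection{Algebraic integrability}

The systems~\eqref{eq:H} are Liouville integrable~\cite[Section~9.2]{H}. Algebraic complete integrability would make the flow on general levels a translation on a commutative algebraic group, so the solutions there would be meromorphic. The necessity part of Theorem~\ref{thm:painleve} uses only general levels. Hence no system outside families (I)--(IV) is algebraically completely integrable. This excludes every system with $M=5$ or $M\ge7$, and every system whose general scalar curve has genus at least two. The questions in~\cite{H} about a Lax representation of the full mode equations and about physical real forms are not addressed here.

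\end{document}
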